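\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Var}{Var}
\newcommand{\ent}{\mathcal{H}}
\newcommand{\opt}{\mbox{\normalfont\scshape opt}}
\newcommand{\fcfs}{\mbox{\normalfont\scshape fcfs}}
\newcommand{\pairs}{\mbox{\normalfont\scshape pairs}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\title{Optimal Additive Gaps\\ for Online Huffman Coding and Slot Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many bits does a prefix code lose if each codeword must be fixed the first time its item appears? In \emph{Online Huffman Coding}, items are sampled independently from an unknown distribution and receive permanent codewords on arrival. Khare, Mathieu and Young showed that First Come First Served (\fcfs) achieves expected length $\opt+2\log_2(1+\opt)+2$, and asked whether a logarithmic gap is necessary.

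We determine the optimal worst-case gap to within $o(1)$ bits. It is
\[
\log_2\opt-\frac{\gamma}{\ln 2}-\frac12+\delta(\log_2\opt)+o(1),
\]
where $\gamma$ is Euler's constant and $\delta$ is an explicit periodic function with $|\delta|<2\cdot10^{-6}$. We also give a simple algorithm that costs at most $\opt+\log_2(1+\opt)+2$ on every distribution, which \fcfs{} cannot do with any fixed codeword set. On each distribution, taken up to relabeling, this algorithm is within $9$ bits of every online algorithm.

For Online Slot Allocation with costs $\log_2 j$, the optimal gap is $\log_2\opt-\gamma/\ln2+\log_2\ln2+o(1)$.
\end{abstract}

\section{Introduction}

A competitive ratio that tends to $1$ says that ignorance of the input costs only a lower-order term. In source coding that term, the redundancy, is the usual measure of a code. Two algorithms with the same asymptotic ratio can have quite different redundancies, and a statistic of the input that does not affect the ratio may be needed to minimize the redundancy.

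We study this term for two problems of Khare, Mathieu and Young~\cite{KMY}. In both, an algorithm watches a stream of independent requests from an unknown distribution $p$ on $n$ items, and makes one permanent decision for each item, at its first request. In \emph{Online Huffman Coding (OHC)} it gives item $i$ a binary codeword $\chi_i$. The code must be prefix-free, and its cost is $\sum_i p_i|\chi_i|$. In \emph{Online Slot Allocation (OSA)} it gives item $i$ an unused slot $j_i$. The slots have known costs $c_1\le c_2\le\cdots$, and the allocation costs $\sum_i p_i\,c_{j_i}$. The cost of an algorithm is its expected cost, and $\opt$ is the least cost achievable when $p$ is known. Throughout, $\log$ is to base $2$ and $\ent$ is entropy in bits.

\emph{First Come First Served} (\fcfs) hands out the slots in order of increasing cost. It is an optimal online algorithm for OSA, and for logarithmic costs it pays $\opt+O(\log\opt)$~\cite{KMY}. Using a fixed infinite prefix-free set as its slots, it solves OHC with cost at most $\ent(p)+2\log(1+\ent(p))+2$. Whether these logarithmic gaps are tight is an open problem of~\cite{KMY}.

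We show that they are tight in order of magnitude, and find their exact asymptotics. For OHC define
\[
\gap(h)=\inf_{\mathcal A}\ \sup_{p:\ \opt(p)\le h}\big(\cost_{\mathcal A}(p)-\opt(p)\big),
\qquad
G(x)=E\lfloor\log(x\xi)\rfloor,
\]
where $\mathcal A$ ranges over randomized online algorithms and $\xi$ is exponential with mean $1$. Our main result (Thms.~\ref{thm:upper} and~\ref{thm:lower}) is
\[
\gap(h)=G(h)+o(1)\qquad(h\to\infty).
\]
Up to a periodic term smaller than $2\cdot10^{-6}$, the function $G(h)$ equals $\log h-1.3327\ldots$.

We also give a simple algorithm with cost at most $\ent(p)+\log(1+\ent(p))+2$ for all $p$. It is optimal to within an additive constant on every instance (Thm.~\ref{thm:pairs}). Both of our algorithms learn from \emph{repeated} requests. Repeats are of no use in OSA, but in OHC they tell the algorithm how fast to spend its code space. With any fixed codeword set, \fcfs{} loses a further $\log\log\opt$ bits (Thm.~\ref{thm:lower}). Finally, for OSA with $c_j=\log j$, the optimal gap is $\log\opt-1.3615\ldots+o(1)$ (Thm.~\ref{thm:osa}).

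\subsection*{Related work.}
The closest work is~\cite{KMY}. We know of no later work on the additive gap of OHC, but some bounds transfer from neighboring problems.

\paragraph{Move-to-front and universal codes.}
The order of first requests has the same distribution as the stationary move-to-front list. So the bound $\ent+2\log(1+\ent)+1$ for move-to-front coding~\cite{BSTW,Elias87} holds for \fcfs. Recursive codes for the integers~\cite{Elias75} improve it to $\ent+\log\ent+O(\log\log\ent)$ for large $\ent$. To our knowledge this is the best asymptotic guarantee for OHC that follows from earlier work. Yan, Han and Zheng~\cite{YHZ} recently determined the best \emph{multiplicative} guarantee of a fixed integer code.

\paragraph{Logarithmic costs.}
For $c_j=\log j$, an upper bound of $\opt+\log\opt+O(1)$ follows from~\cite{KMY} and the lower bound of Alon and Orlitsky for one-to-one codes~\cite{AO}. What is new in Section~\ref{sec:osa} is the constant term and the matching lower bound. The lower bound adapts Jelenkovi\'c's tail asymptotics for move-to-front under Zipf's law~\cite{Jel}, which we need uniformly as the exponent tends to $1$.

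\paragraph{Estimating the unseen.}
Our first algorithm counts the items seen exactly twice, as in Good--Turing estimation~\cite{Good}. Competing with algorithms that know $p$ up to relabeling is a benchmark from distribution estimation~\cite{OS}. Our second algorithm forecasts the probability of the items that will still be unseen at a later time. Such forecasts go back to Good and Toulmin~\cite{GT}; see~\cite{OSW,WY} for stronger guarantees than we need and for the use of Chebyshev polynomials. Periodic terms like ours are familiar from the analysis of tries~\cite{Knuth}.

\subsection*{Open problems.}
We do not determine the non-asymptotic competitive ratio of OHC, which is also asked for in~\cite{KMY}. What is the least constant that can replace $2$ in Thm.~\ref{thm:pairs}(i)?

\subsection*{Preliminary.}
Assume $n\ge2$ and $p_i>0$ for all $i$, and let the requests continue forever. Our algorithms do not use $n$; our lower bounds allow it to be known. For OHC, $\ent(p)\le\opt$.

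We use the online form of Kraft's inequality~\cite{Chaitin}: \emph{if integers $\ell_1,\ell_2,\ldots$ with $\sum_j2^{-\ell_j}\le1$ arrive one at a time, then prefix-free words of these lengths can be chosen as they arrive.} An algorithm therefore only needs to choose lengths.

Let $I$ be an item drawn from $p$ independently of everything else, and let $T$ be the time of the first request for $I$. The cost of a coding algorithm is $E|\chi_I|$. Define
\[
M_t=\Pr[T>t]=\sum_ip_i(1-p_i)^t,\qquad q_t=\Pr[T=t]=\sum_ip_i^2(1-p_i)^{t-1}.
\]
The harmonic numbers $H_t$ (with $H_0=0$) satisfy $e^\gamma(t-\frac12)\le e^{H_{t-1}}\le e^\gamma t$. The series for $\ln(1/p_i)$ and Jensen's inequality give, respectively,
\begin{equation}\label{eq:logT}
E[H_{T-1}]=\sum_{t\ge1}M_t/t=\ent(p)\ln2,\qquad E[\log T]\le\ent(p).
\end{equation}
When only the joint law of $(I,T)$ matters, we take $T=\lceil\xi/\ln\frac1{1-p_I}\rceil$ with $\xi$ independent of $I$. Then
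\begin{equation}\label{eq:couple}
\max\{p_I,(1-p_I)\xi\}\le p_IT\le p_I+\xi,\qquad\text{so}\quad E|\log(p_IT)|=O(1).
\end{equation}
Let $W_t$ and $V_t$ be the sums of $p_i$ and of $p_i^2$, respectively, over the items absent from the first $t$ requests. Thus $E[W_t]=M_t$ and $E[V_{t-1}]=q_t$. The absences of two items are negatively correlated, so for $t\ge1$,
\begin{equation}\label{eq:var}
\Var W_t\le\sum_ip_i^2(1-p_i)^t\le\frac1t,\qquad \Var V_t\le\sum_ip_i^4(1-p_i)^t\le\frac2{t^3}.
\end{equation}

\section{Counting repeats is nearly optimal for Online Huffman Coding}\label{sec:pairs}

This section analyzes the algorithm \pairs{} of Fig.~\ref{fig:pairs}. There, $N_t$ is the number of distinct items among the first $t$ requests, $D_t$ is the number of those that occur exactly twice, and $\beta=\frac12\log e=0.7213\ldots$.

\begin{theorem}\label{thm:pairs}
The algorithm \pairs{} always produces a prefix-free code. For every $p$:
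\begin{itemize}
\item[(i)] Its cost is at most $\ent(p)+\log(1+\ent(p))+2$.
\item[(ii)] Its cost is at most $\ent(q)+4$, where $q=(q_t)_{t\ge1}$. Every online algorithm has cost at least $\ent(q)-5$ on some relabeling of $p$.
\end{itemize}
\end{theorem}

\begin{figure}[t]
\centering
\framebox{\parbox{0.95\textwidth}{\small
1. Give the first item length $2$, and set $R\leftarrow1$.\hfill\emph{($R$ is the reserve)}

\smallskip
2. At each time $t\ge2$ at which a new item is requested:

\smallskip
3. \qquad Let $d_t=e^{-H_{t-1}}/(1+\beta N_t)$ and $z_t=-\log\big(\tfrac25\,d_t\,(1+RD_t)\big)$.

\smallskip
4. \qquad Give the item a random length $\ell\in\{\lfloor z_t\rfloor,\lceil z_t\rceil\}$ with mean $z_t$.

\smallskip
5. \qquad Let $\rho_t=2^{z_t-\ell}$, and set $R\leftarrow R\,(1-\rho_td_tD_t)$.
}}
\caption{The algorithm \pairs.}\label{fig:pairs}
\end{figure}

By Part (ii), the entropy of the arrival time $T$ is, up to a constant, the best online cost for $p$. The idea behind the algorithm is that $D_t/\binom t2$ estimates $q_{t-1}$. The proof has three steps:
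\begin{enumerate}
\item \emph{The lengths are feasible.} The code space granted on account of $D_t$ is paid for out of the reserve, and the rest is a convergent series.
\item \emph{The reserve costs only a constant.} This and both upper bounds follow from the exchangeability of the requests.
\item \emph{No algorithm does much better.} After random relabeling, the length given to a new item cannot depend on which item it is.
\end{enumerate}

Let $Z_t$ be the indicator that request $t$ is new.

\begin{lemma}[exchanging]\label{lem:exch}
For every function $g\ge0$,
\begin{align}
E\Big[\one_{T=t}\,\frac{g(N_t)}{D_t+1}\Big]&\le\frac{2\,E[g(N_{t+1})]}{t(t+1)}&&(t\ge1),\label{eq:ex1}\\
E[Z_tD_t/N_t]&\le(t-1)\,q_{t-1}/2&&(t\ge2).\label{eq:ex2}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{eq:ex1}, regard $I$ as request $t+1$. Then $T=t$ means that requests $t$ and $t+1$ are the only two occurrences so far of some item. In that case $N_t=N_{t+1}$ and $D_t+1=D_{t+1}$. Given the multiset of the first $t+1$ requests, their order is uniformly random, so this event has probability $D_{t+1}/\binom{t+1}2$. The factor $D_{t+1}$ cancels.

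For \eqref{eq:ex2}, condition on the multiset of the first $t$ requests. The last of them is new with probability at most $N_t/t$. Finally, $E[D_t]=\binom t2q_{t-1}$.
\end{proof}

\begin{lemma}\label{lem:kraft}
In \pairs, $\rho_td_tD_t\le0.184$ always, and the lengths satisfy Kraft's inequality.
\end{lemma}
\begin{proof}
If request $t$ is new and $D_t=D$, then $N_t\ge D+1$ and $t\ge2D+1$. Hence
\[
d_tD_t\le\frac{e^{-\gamma}D}{(2D+\frac12)(1+\beta(D+1))}\le0.092.
\]
(Check $D=1$ directly; for $D\ge2$ the fraction is at most $e^{-\gamma}/(2+6\beta)$.) Since $\rho_t<2$, the first claim follows. In particular $0<R\le1$.

An item that arrives at time $t\ge2$ has $2^{-\ell}=\frac25(\rho_td_t+\rho_td_tD_tR)$. The second term in parentheses is the decrease in $R$, so these terms sum to at most $1$. The $j$th distinct item arrives at a time $t\ge j$, so the values $d_t$ sum to at most
\[
\frac{e^{-\gamma}}\beta\sum_{j\ge2}\frac1{(j-\frac12)(j+1/\beta)}
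\le\frac{e^{-\gamma}}\beta\sum_{j\ge2}\frac1{(j-0.2)(j+0.8)}
=\frac{e^{-\gamma}}{1.8\,\beta}<0.433.
\]
The Kraft sum is therefore at most $\frac14+\frac25(0.866+1)<1$.
\end{proof}

\begin{lemma}\label{lem:cost}
Let $A=(1+\beta N_T)/(D_T+1)$ if $T\ge2$, and $A=1$ if $T=1$. The cost of \pairs{} is at most $2+E\log(e^{H_{T-1}}A)$.
\end{lemma}
\begin{proof}
If $z_t$ has fractional part $f$, then $\rho_t$ has conditional mean $2^f(1-f/2)\le2/(e\ln2)<1.062$. Also $-\ln(1-y)\le1.11\,y$ for $0\le y\le0.184$. Let $R^*$ be the final reserve. Since $Z_2D_2=0$, inequality \eqref{eq:ex2} gives
\[
E\log\frac1{R^*}\le2\beta\cdot1.11\cdot1.062\sum_{t\ge3}\frac{e^{-\gamma}\,E[Z_tD_t/N_t]}{\beta(t-\frac12)}
\le0.67\sum_{t\ge3}q_{t-1}=0.67\Pr[T\ge2].
\]
When $T\ge2$, the inequality $1+RD_T\ge R^*(1+D_T)$ gives
\[
z_T\le\log\tfrac52+\log(e^{H_{T-1}}A)+\log(1/R^*).
\]
The cost equals $2\Pr[T=1]+E[\one_{T\ge2}\,z_T]$, and $\log\frac52+0.67<2$.
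\end{proof}

The next lemma underlies our lower bounds for general algorithms. It uses the random relabeling of~\cite{KMY}.

\begin{lemma}\label{lem:sym}
For any online algorithm and any $p$, there are random integers $L_t\ge0$, determined by the first $t-1$ requests and an independent seed, with the following properties. The average cost of the algorithm over all relabelings of $p$ is
\[
E[L_T]=\sum_{t\ge1}E[V_{t-1}L_t],\qquad\text{and}\qquad\sum_{t\ge1}E[W_{t-1}2^{-L_t}]\le1.
\]
\end{lemma}
\begin{proof}
Relabel the items uniformly at random. The labels of the first, second, \ldots{} distinct items then form a uniform permutation that is independent of the underlying requests. Let the seed consist of this permutation and the algorithm's coins. The seed and the first $t-1$ requests determine the length $L_t$ that the algorithm will use if request $t$ is new. (Put $L_t=0$ if no items remain.) Given the same information, request $t$ is new with probability $W_{t-1}$, and $T=t$ with probability $V_{t-1}$. Now take expectations in the cost and in Kraft's inequality.
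\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:pairs}]
Lemma~\ref{lem:kraft} gives feasibility.

\paragraph{Part (i) -- the entropy bound.}
We have $A\le1+\beta\one_{T\ge2}+\beta(N_T-1)/(D_T+1)$. Since $N_1=1$ and $E[N_{t+1}-1]=M_1+\cdots+M_t$, inequality \eqref{eq:ex1} gives
\[
E\Big[\frac{N_T-1}{D_T+1}\Big]\le\sum_{t\ge2}\frac{2(M_1+\cdots+M_t)}{t(t+1)}=2\sum_{u\ge1}\frac{M_u}u-M_1.
\]
By \eqref{eq:logT} and $\Pr[T\ge2]=M_1$, we get $E[A]\le1+\ent(p)$. Lemma~\ref{lem:cost}, \eqref{eq:logT} and Jensen's inequality now prove Part (i).

\paragraph{Part (ii) -- every instance.}
Since $N_T\le T$, we have $e^{H_{T-1}}A\le\frac32T(T+1)/(D_T+1)$. So \eqref{eq:ex1} with $g=1$ gives $E[q_Te^{H_{T-1}}A]\le3\sum_tq_t=3$. By Lemma~\ref{lem:cost} and Jensen's inequality, the cost of \pairs{} is at most $\ent(q)+2+\log3$.

For the lower bound, take $L_t$ from Lemma~\ref{lem:sym} and write
\[
\ent(q)-E[L_T]=E\log\frac{W_{T-1}2^{-L_T}}{V_{T-1}}+E\log\frac1{W_{T-1}}+E\log\frac{V_{T-1}}{q_T}.
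\]
The argument of the first logarithm has mean $\sum_tE[W_{t-1}2^{-L_t}]\le1$, so the first term is at most $0$. Given the order $i_1,\ldots,i_n$ of first requests, the second term is
\[
\sum_jp_{i_j}\log\frac1{p_{i_j}+\cdots+p_{i_n}}\le\int_0^1\log\frac1x\,dx=\log e.
\]
For the third term, use $\Var V_{t-1}\le\sum_ip_i^4(1-p_i)^{t-1}=q_t\,E[p_I^2\mid T=t]$ to get
\[
E\Big[\frac{V_{t-1}}{q_t}\,\Big|\,T=t\Big]=\frac{E[V_{t-1}^2]}{q_t^2}
\le1+\frac{E[p_I^2\mid T=t]}{q_t}
\le\big(1+E[t^2p_I^2\mid T=t]\big)\Big(1+\frac1{t^2q_t}\Big).
\]
Here $E[T^2p_I^2]\le2$ and $E[1/(T^2q_T)]=\sum_tt^{-2}<1.65$. Jensen's inequality, applied first given $T$ and then to each factor, bounds the third term by $\log(3\cdot2.65)<3$. The three terms sum to less than $5$.
\end{proof}

If Step 4 always rounds down, the algorithm is deterministic. The same proof, with $2$ in place of $1.062$, then gives Part (i) with additive constant $2.6$.

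\section{Upper bound on the optimal additive gap}\label{sec:upper}

We now turn to the exact constant. This section gives the algorithm, and Section~\ref{sec:lower} shows that it cannot be improved.

\begin{theorem}\label{thm:upper}
For every $\eps>0$ there are a constant $C$ and a randomized algorithm for OHC whose cost on every $p$ is at most $\opt+G(\opt+C)+\eps$. Consequently $\gap(h)\le G(h)+o(1)$.
\end{theorem}

The algorithm gives length $\lfloor\log(at)\rfloor$ to an item that arrives at time $t$, for a suitable scale $a$. For all $a,x>0$,
\begin{equation}\label{eq:octave}
\int_x^{2x}2^{-\lfloor\log(at)\rfloor}\,dt=\frac1a .
\end{equation}
So each doubling of time uses about $M_t/a$ of the code space, and the whole run uses about $\ent(p)/a$. If $\opt$ were known, we could take $a\approx\opt$. Instead we divide time into long blocks. At the start of each block we forecast the total probability of the items that will arrive in it, and choose $a$ to spend that much code space.

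\paragraph{Preliminaries.}
The first lemma describes $G$. Its second part lets us compare directly with the Huffman code.

\begin{lemma}\label{lem:G}
\begin{itemize}
\item[(a)] $G(x)=\log x-\gamma\log e-\frac12+\delta(\log x)$, where
\[
\delta(u)=\log e\sum_{m\in\mathbb Z\setminus\{0\}}\Gamma\Big(\frac{2\pi\ii m}{\ln2}\Big)e^{2\pi\ii mu},\qquad|\delta|<2\cdot10^{-6}.
\]
Moreover $G(2x)=G(x)+1$, and $0\le G(cx)-G(x)\le2\log c$ for $c\ge1$.
\item[(b)] For every positive random variable $Y$ with finite mean, possibly dependent on $I$,
\[
E[G(Y/p_I)]\le\opt+G(E[Y]).
\]
\end{itemize}
\end{lemma}
\begin{proof}
For non-integer $u$ we have $\lfloor u\rfloor=u-\frac12+\sum_{m\ne0}e^{2\pi\ii mu}/(2\pi\ii m)$, with uniformly bounded symmetric partial sums. Put $u=\log(x\xi)$ and use $E[\ln\xi]=-\gamma$ and $E[\xi^{\ii y}]=\ii y\,\Gamma(\ii y)$. This gives the formula. From $|\Gamma(\ii y)|^2=\pi/(y\sinh\pi y)$ we get $|\delta|<2\cdot10^{-6}$ and $|\delta'|,|\delta''|<10^{-4}$. The rest of (a) follows.

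The function $w\mapsto G(w^2)$ is increasing. It is also concave, because its second derivative is $(2\log e)\,w^{-2}\,(2\delta''\log e-1-\delta')<0$, with $\delta',\delta''$ evaluated at $2\log w$. Let $\ell_i$ be the Huffman lengths and let $U=2^{-\ell_I}/p_I$, so that $E[U]\le1$. By the inequalities of Jensen and Cauchy--Schwarz,
\[
E[G(Y/p_I)]=E[\ell_I]+E[G(YU)]\le\opt+G\big((E\sqrt{YU})^2\big)\le\opt+G(E[Y]).\qedhere
\]
\end{proof}

The second lemma supplies the forecast. It uses the approximation of a monomial by a polynomial of lower degree, due to Newman and Rivlin~\cite{NR}, in the random-walk form of~\cite{SV}.

\begin{lemma}[forecasting]\label{lem:forecast}
Fix an integer $Q\ge1$. For $t$ a power of two, one can compute from the first $t$ requests an estimate $\widehat M\in[0,1]$ with $E|\widehat M-M_{Qt}|=O(t^{-\alpha})$. Here $\alpha\in(0,\frac12]$ and the implied constant depend only on $Q$.
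\end{lemma}
\begin{proof}
We may assume that $t$ is large. Let $d$ be the largest power of two not exceeding $\frac18\log t$. Put $v=t/(2d)$ and $y=(1-p_I)^v$. Then $M_{kv}=E[y^k]$, and we want this moment for $k=z:=2Qd$.

For $1\le k\le d$, let $\widetilde M_k$ be the fraction of requests $t/2+1,\ldots,t$ whose item is absent from the first $kv$ requests. Let $\widetilde M_0=1$. Given the first $kv$ requests, $\widetilde M_k$ has mean $W_{kv}$ and variance at most $1/(2t)$. So \eqref{eq:var} gives $E|\widetilde M_k-M_{kv}|\le\sqrt{2/v}$.

Let $P_k$ be the Chebyshev polynomials, $P_k(\cos\theta)=\cos k\theta$, and let $\sigma$ be a sum of $z$ independent random signs. Since $E[\cos\sigma\theta]=\cos^z\theta$, we have $x^z=E[P_{|\sigma|}(x)]$. Define
\[
\sum_{k=0}^du_kx^k=E\big[\one_{|\sigma|\le d}\,P_{|\sigma|}(x)\big].
\]
On $[0,1]$ this differs from $x^z$ by at most $\Pr[|\sigma|>d]\le2e^{-d/(4Q)}$, by Hoeffding's inequality. The recurrence $P_{k+1}=2xP_k-P_{k-1}$ gives $\sum_k|u_k|\le3^d\le t^{1/5}$. Let $\widehat M$ be $\sum_ku_k\widetilde M_k$, clipped to $[0,1]$. Its expected error is at most $2e^{-d/(4Q)}+t^{1/5}\sqrt{4d/t}$, and $d>\frac1{16}\log t$.
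\end{proof}

\paragraph{The algorithm.}
Fix an integer $K\ge2$, and let $\eta=1/(K+4)$. Let $B$ be a sufficiently large integer, depending only on $K$. Draw $r$ uniformly from $\{0,\ldots,K-1\}$. For $b\ge B$ let $t_b=2^{Kb+r}$, and call $(t_b,t_{b+1}]$ \emph{block $b$}. Write $m_b=M_{t_b}$ and $\mu_b=m_b-m_{b+1}$.

At time $t_b$, use Lemma~\ref{lem:forecast}, with $Q=1$ and $Q=2^K$, to compute estimates $\widehat m$ of $m_b$ and $\widehat m'$ of $m_{b+1}$. Set
\[
a_b=\frac1\eta\cdot\frac{\widehat m+b^{-2}}{(\widehat m-\widehat m')^++3b^{-2}}.
\]
The length of a new item arriving at time $t$ is a \emph{proposal} plus a \emph{surcharge}. The proposal is $\ell_0=\lceil\log(t_B/\eta)\rceil$ if $t\le t_B$, and $\lfloor\log(a_bt)\rfloor$ if $t$ is in block $b$. Let $S$ be the Kraft sum of all proposals so far, including this one. The surcharge is $0$ if $S\le1-\eta$. Otherwise it is $2k+\lceil\log(1/\eta)\rceil$, where $k=\lceil\log(S/(1-\eta))\rceil\ge1$.

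The items with no surcharge use at most $1-\eta$ of the code space. Those with a given $k$ use at most $2^k\cdot\eta4^{-k}$. So Kraft's inequality always holds.

\begin{proof}[Proof of Thm.~\ref{thm:upper}]
Below, $O_K(\cdot)$ hides constants that depend only on $K$, and $O(\cdot)$ hides absolute constants. In the first two steps $r$ is fixed.

\paragraph{Step 1 -- the scales.}
Call block $b$ \emph{good} if both of its estimates are within $b^{-2}$ of their targets. By Markov's inequality it is bad with probability $O_K(b^2t_b^{-\alpha})$, for some $\alpha=\alpha(K)\in(0,\frac12]$. In a good block,
\begin{equation}\label{eq:good}
a_b\le\bar a_b:=\frac1\eta\cdot\frac{m_b+2b^{-2}}{\mu_b+b^{-2}},
\qquad
\frac{Km_b}{a_b}\le(1-4\eta)(\mu_b+5b^{-2}).
\end{equation}
In every block, $b^{-2}/4\le\eta a_b\le b^2$ and $\eta\bar a_b\ge1$. So a proposal in block $b$ exceeds $\lfloor\log(\bar a_bt)\rfloor$ only if the block is bad, and then by at most $1+2\log b$. For large $B$, these excesses add at most $1/K$ to the cost.

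\paragraph{Step 2 -- the surcharges.}
Let $S_b$ be the sum of $2^{-\lfloor\log(a_bt)\rfloor}$ over those $t$ in block $b$ whose request is absent from the first $t_b$ requests. The final value $S^*$ of $S$ is at most $\eta+\sum_bS_b$.

Given the first $t_b$ requests, $S_b$ is a weighted sum of independent indicators. Its mean is at most $KW_{t_b}/a_b$ by \eqref{eq:octave}, and its variance is at most $\sum_{t>t_b}4/(a_bt)^2\le4/(a_b^2t_b)$. By \eqref{eq:var}, $E|W_{t_b}-m_b|\le t_b^{-1/2}$. With \eqref{eq:good}, $1/a_b=O(b^2)$ and the bound on the probability of a bad block, this gives
\[
E\big(S_b-(1-4\eta)\mu_b-5b^{-2}\big)^+=O_K(b^4t_b^{-\alpha}).
\]
Now $\sum_b\mu_b\le1$, and $\sum_{b\ge B}5b^{-2}\le\eta$ for large $B$. Hence $E(S^*-1+2\eta)^+\to0$ as $B\to\infty$, uniformly in $p$. A surcharge occurs only if $S^*-1+2\eta>\eta$, and it grows logarithmically in $S^*$. Every surcharge is thus $O_K((S^*-1+2\eta)^+)$. For large $B$, the surcharges add at most $1/K$ to the cost. Fix such a $B$.

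\paragraph{Step 3 -- the rounding.}
By Steps 1 and 2, the cost is at most $E[\bar L]+2/K$, where $\bar L=\ell_0$ if $T\le t_B$ and $\bar L=\lfloor\log(\bar a_bT)\rfloor$ if $T$ is in block $b$. As $\bar L$ depends only on $r$ and $T$, we may use \eqref{eq:couple}, with $\xi$ independent of $(r,I)$.

Define $y(x)=y_0$ for $0<x\le t_B$, and $y(x)=(1+1/K)\bar a_b$ for real $x$ in block $b$. The constant $y_0$ will be chosen in a moment. Let $Y=y(T)$. If $T>t_B$, then $T\le(1+1/K)(T-1)\le(1+1/K)\xi/p_I$. So in all cases
\[
\bar L\le\lfloor\log(Y\xi/p_I)\rfloor+\big(\ell_0+1-\log(y_0\xi)\big)^+.
\]
Choose $y_0$, depending only on $K$, so that the last term has mean at most $1/K$.

If $Y$ were independent of $\xi$, the first term would have mean $E[G(Y/p_I)]$. The random shift $r$ makes this nearly true. With $\{\cdot\}$ denoting fractional part, let $\theta(x,u)=E\{\log(x\xi)\}-\{\log(xu)\}$ for constants $x,u>0$. Then $|\theta|\le1$, $E[\theta(x,\xi)]=0$, and
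\[
\lfloor\log(xu)\rfloor=G(x)+(\log u-E\log\xi)+\theta(x,u).
\]
The variable $Y'=y(1/p_I)$ is a function of $(r,I)$, so $E[\theta(Y'/p_I,\xi)]=0$. Also $Y=Y'$ unless some $t_b$ lies between $T$ and $1/p_I$. Given $I$ and $T$, that happens for at most $|\log(p_IT)|+1$ values of $r$. By \eqref{eq:couple}, $\Pr[Y\ne Y']=O(1/K)$. Therefore, using Lemma~\ref{lem:G}(b),
\[
E\lfloor\log(Y\xi/p_I)\rfloor\le E[G(Y/p_I)]+O(1/K)\le\opt+G(E[Y])+O(1/K).
\]

\paragraph{Step 4 -- the mean scale.}
For each $r$, the sum $\sum_bm_b$ is the expected number of $b\ge B$ with $t_b<T$. By \eqref{eq:logT} it is at most $E[\log T]/K\le\opt/K$. Since $\mu_b\bar a_b\le(K+4)(m_b+2b^{-2})$,
\[
E[Y]\le(1+1/K)(1+4/K)(\opt+C)
\]
for a constant $C=C(K)$. By Lemma~\ref{lem:G}(a), the cost is at most $\opt+G(\opt+C)+O(1/K)$. Taking $K$ large proves the first claim. The second follows because $G$ is increasing and $G(h+C)-G(h)\to0$.
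\end{proof}

\section{Lower bounds on the optimal additive gap}\label{sec:lower}

This section matches Thm.~\ref{thm:upper}, and shows that no fixed codeword set comes within a constant of it.

\begin{theorem}\label{thm:lower}
For Online Huffman Coding:
\begin{itemize}
\item[(i)] For every large $h$ there is a distribution $p$ with $\opt=\ent(p)=h+O(h^{1/4})$ such that every online algorithm has cost at least $\opt+G(h)-o(1)$ on some relabeling of $p$. Consequently $\gap(h)\ge G(h)-o(1)$.
\item[(ii)] For \fcfs{} with any fixed infinite prefix-free set, $\cost-(\opt+\log\opt+\log\log\opt)$ is unbounded above on the uniform distributions with $n\ge3$.
\end{itemize}
\end{theorem}

\subsection*{Part (i) -- all algorithms.}
Let $\eps=1/h$, $k_0=\lceil h^{1/4}\rceil$ and $k_1=\lceil h^3\rceil$. Define $\tau_k=1$ for $k\le k_0$, $\tau_k=0$ for $k\ge k_1$, and
\[
\tau_k=2^{-k}\big\lceil2^k(1-\eps)^{k-k_0}\big\rceil\qquad(k_0<k<k_1).
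\]
Then $\nu_k=\tau_{k-1}-\tau_k$ is a nonnegative multiple of $2^{-k}$. Let $p$ have $2^k\nu_k$ items of probability $2^{-k}$, which we call \emph{level $k$}. All probabilities are powers of two, so
\[
\opt=\ent(p)=\sum_{k\ge0}\tau_k=h+k_0+o(1).
\]
Uniformly for $k_0<k<k_1$, we have $\nu_k=(1+o(1))\,\eps(1-\eps)^{k-k_0}$.

Call a time $t$ \emph{central} if $2k_0\le\log t\le k_1/2$. Put
\[
m(t)=(1-\eps)^{\log t-k_0},\qquad\varphi(x)=\sum_{k\in\mathbb Z}x2^{-k}e^{-x2^{-k}}.
\]
The function $\varphi$ is continuous and positive, and $\varphi(2x)=\varphi(x)$. So it lies between two positive constants. Also $\varphi(x)/x$ is decreasing.

\begin{lemma}\label{lem:central}
Uniformly over central $t$,
\[
M_{t-1}=(1+o(1))\,m(t)\qquad\text{and}\qquad q_t=(1+o(1))\,m(t)\,\eps\varphi(t)/t.
\]
\end{lemma}
\begin{proof}
We have $M_{t-1}=\sum_k\nu_k(1-2^{-k})^{t-1}$ and $tq_t=\sum_k\nu_k\,t2^{-k}(1-2^{-k})^{t-1}$. Let $\Delta=|k-\log t|$.

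In the window $\Delta\le k_0/2$, we have $\nu_k=(1+o(1))\eps m(t)$. There $t4^{-k}\le2^{-k_0}$, so $(1-2^{-k})^{t-1}=(1+o(1))e^{-t2^{-k}}$. The window thus contributes $(1+o(1))\eps m(t)\varphi(t)$ to $tq_t$, and $O(k_0\eps\,m(t))=o(m(t))$ to $M_{t-1}$.

Outside the window, use $\nu_k\le2m(t)(4/3)^\Delta$ and $t2^{-k}(1-2^{-k})^{t-1}=O(2^{-\Delta})$. These levels contribute $O((2/3)^{k_0/2}m(t))=o(\eps m(t))$ to $tq_t$. The levels with $k<\log t-k_0/2$ contribute even less to $M_{t-1}$. The levels with $k>\log t+k_0/2$ have total mass $(1+o(1))m(t)$, and for them $(1-2^{-k})^{t-1}=1-o(1)$.
\end{proof}

We put a price $\lambda=\varphi(\eps)$ on code space. For $v,w\ge0$ let $\Psi(v,w)=\inf_\ell\,(v\ell+\lambda w2^{-\ell})$, over integers $\ell\ge0$. This function is nonnegative, nondecreasing in each argument, and homogeneous of degree one. By Lemma~\ref{lem:sym}, the average cost of any algorithm over the relabelings of $p$ is at least
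\begin{equation}\label{eq:dual}
\sum_{t\ge1}E\big[V_{t-1}L_t+\lambda W_{t-1}2^{-L_t}\big]-\lambda
\ \ge\sum_{t\text{ central}}E[\Psi(V_{t-1},W_{t-1})]-\lambda.
\end{equation}
At this price the length $\ell_t=\lfloor\log(ht)\rfloor$ is nearly the best choice at each central time. Let $F_t=q_t\ell_t+\lambda M_{t-1}2^{-\ell_t}$.

\begin{lemma}\label{lem:price}
Uniformly over central $t$, $E[\Psi(V_{t-1},W_{t-1})]\ge(1-O(h^{-2}))F_t-o(q_t)$.
\end{lemma}
\begin{proof}
For large $h$ we have $m(t)\ge t^{-1/4}$. By \eqref{eq:var} and Lemma~\ref{lem:central}, for each of $V_{t-1}$ and $W_{t-1}$ the variance divided by the squared mean is $O(h^2/(t\,m(t)^2))=O(h^22^{-k_0})$. By Chebyshev's inequality, with probability $1-O(h^{-2})$ both are at least $1-h^{-2}$ times their means. Hence
\[
E[\Psi(V_{t-1},W_{t-1})]\ge(1-O(h^{-2}))\,\Psi(q_t,M_{t-1}).
\]

The decreasing function $\eps\varphi(x)/x$ equals $\lambda2^{-\ell}$ at $x=\eps2^\ell$, for each integer $\ell$. Since $\eps2^{\ell_t}\le t<\eps2^{\ell_t+1}$, Lemma~\ref{lem:central} gives
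\[
(1-o(1))\,q_t\le\lambda M_{t-1}2^{-\ell_t}\le(2+o(1))\,q_t.
\]
Raising $\ell$ by one changes $q_t\ell+\lambda M_{t-1}2^{-\ell}$ by $q_t-\lambda M_{t-1}2^{-\ell-1}$. So one step from $\ell_t$ in either direction lowers this expression by at most $o(q_t)$, and all further steps raise it. Thus $\Psi(q_t,M_{t-1})\ge F_t-o(q_t)$.
\end{proof}

It remains to sum the $F_t$. Over all times,
\[
\sum_{t\ge1}F_t=E[\ell_T]+\lambda\,E\sum_{t\le T}2^{-\ell_t}.
\]
By \eqref{eq:couple}, and because $p_I\le2^{-k_0}$ is a power of two,
\[
E[\ell_T]\ge E\big[G(h(1-p_I)/p_I)\big]=\opt+E\big[G(h(1-p_I))\big]=\opt+G(h)-o(1).
\]
By \eqref{eq:octave}, $\sum_{t\le T}2^{-\ell_t}=\eps(\log T+O(1))$. This has mean $1+o(1)$, since $E[\log T]=\ent(p)+O(1)$ by \eqref{eq:couple}. So $\sum_tF_t\ge\opt+G(h)+\lambda-o(1)$, and also $\sum_tF_t=O(h)$.

The times that are not central contribute $o(1)$ to this sum. For the early times, note that the levels up to $3k_0$ have mass $O(\eps k_0)$, and that any other item arrives before time $4^{k_0}$ with probability at most $2^{-k_0}$. So $\Pr[\log T<2k_0]=O(\eps k_0)$. As $\ell_t=O(k_0)$ for these times, they contribute $O(\eps k_0^2)+O(\eps k_0)=o(1)$. The late times contribute
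\[
O\big(E[\one_{\log T>k_1/2}\log T]\big)=O\big(E[\log^2T]/k_1\big)=O(1/h),
\]
because $E[\log^2T]=O(h^2)$ by \eqref{eq:couple} and the geometric decay of $\tau_k$.

By \eqref{eq:dual} and Lemma~\ref{lem:price}, the average cost is at least $\opt+G(h)-o(1)$. To bound $\gap(h)$, apply this with $h-2h^{1/4}$ in place of $h$. This proves Part (i).\qed

\subsection*{Part (ii) -- fixed codeword sets.}
Let $c_1,c_2,\ldots$ be the codeword lengths. On the uniform distribution on $n$ items, \fcfs{} costs $u_n=(c_1+\cdots+c_n)/n$. Carleman's inequality states that $\sum_n(x_1\cdots x_n)^{1/n}\le e\sum_jx_j$ for $x_j\ge0$. With $x_j=2^{-c_j}$ it gives $\sum_n2^{-u_n}\le e$. But $\sum_{n\ge3}1/(n\log n\log\log n)$ diverges. So $u_n-\log n-\log\log n-\log\log\log n$ is unbounded above, while $\opt\le\log n+1$.\qed

\section{Online slot allocation (OSA) with logarithmic costs}\label{sec:osa}

This section proves the corresponding result for OSA. Let $\kappa=\gamma\log e+\log\log e=1.3615\ldots$.

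\begin{theorem}\label{thm:osa}
For Online Slot Allocation:
\begin{itemize}
\item[(i)] If $c_j=\log j$, then \fcfs{} costs at most $\opt+\log(1+\opt)$. It also costs at most $\opt+\log\opt-\kappa+o(1)$, uniformly in $p$ as $\opt\to\infty$.
\item[(ii)] For every nondecreasing sequence of costs $c_j=\log j+O(\log\log j)$, there are distributions with $\opt\to\infty$ such that every online algorithm costs at least $\opt+\log\opt-\kappa-o(1)$ on some relabeling.
\end{itemize}
\end{theorem}

\begin{proof}
Number the items so that $p_1\ge p_2\ge\cdots$. Then $\opt=E[c_I]$. We use the standard representation of the order of first requests by independent exponential clocks: item $i$ arrives at time $\xi_i/p_i$. Let $J$ be the position of $I$ in this order, so that \fcfs{} costs $E[c_J]$.

\paragraph{Part (i) -- upper bound.}
Let $\xi=\xi_I$, which is independent of $I$. Given $I=i$ and $\xi$, item $k$ precedes $i$ with probability at most $\xi p_k/p_i$. Hence $E[J\mid I=i,\xi]\le i+\xi\sum_{k>i}p_k/p_i$, and
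\[
E[J/I\mid\xi]\le1+a\xi,\qquad\text{where}\quad a=\sum_i\frac1i\sum_{k>i}p_k=E[H_{I-1}].
\]
By Jensen's inequality, the gap $E\log(J/I)$ is at most $E\log(1+a\xi)\le\log(1+a)$. Since $H_{k-1}\le\log k$, we have $a\le\opt$, which gives the first bound. We also have $a\le a':=\gamma+\opt\ln2$. The second bound follows from
\[
E\log(1+a'\xi)=\log a'+E\log(\xi+1/a')=\log a'-\gamma\log e+o(1).
\]

\paragraph{Part (ii) -- lower bound.}
Let $s=1+\eps$ with $\eps\to0$. For now allow infinitely many items, with $p_k=k^{-s}/\zeta(s)$. Then $E[\ln I]=-\zeta'(s)/\zeta(s)=1/\eps+O(1)$. By Jensen's inequality for the error term in $c_j$,
\[
\opt=(\log e)/\eps+O(\log(1/\eps)).
\]
Rescale time so that item $k$ arrives at rate $k^{-s}$, and put
\[
\Lambda(x)=\int_0^\infty\big(1-e^{-xy^{-s}}\big)\,dy=\Gamma(\eps/s)\,x^{1/s}.
\]

Fix $j\ge j_0:=\lceil\eps^{-4}\rceil$, and choose $x$ with $\Lambda(x)=sj$. Then $\Lambda'(x)=j/x$. For each $k$, the number of other items that arrive by time $x$ is a sum of independent indicators, with mean between $sj-2$ and $sj$. By Chebyshev's inequality it is at least $j$ with probability $1-O(\eps^2)$. If this happens and item $k$ has not yet arrived, then its position exceeds $j$. So
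\[
\zeta(s)\Pr[J>j]\ge(1-O(\eps^2))\sum_kk^{-s}e^{-xk^{-s}}.
\]
The summand is unimodal in $k$ and at most $1/x$. The sum is therefore at least $\Lambda'(x)-1/x=(j-1)/x$. By the choice of $x$,
\[
\frac jx=j^{-\eps}\Big(\frac{\Gamma(1+\eps/s)}\eps\Big)^s=\frac{j^{-\eps}}\eps\,\exp\big(\eps\ln(1/\eps)-\gamma\eps+O(\eps^2)\big).
\]
On the other hand, $\zeta(s)\Pr[I>j]\le j^{-\eps}/\eps$. Thus, uniformly for $j\ge j_0$,
\[
\Pr[J>j]-\Pr[I>j]\ge\eps\big(\ln(1/\eps)-\gamma-O(\eps)\big)\Pr[I>j].
\]
For $j<j_0$ the left side is nonnegative, because no $j$ items are more probable than the first $j$. Multiply by $c_{j+1}-c_j$ and sum over $j$. Since $c_{j_0}=O(\log(1/\eps))$,
\[
E[c_J]-\opt\ge\eps\big(\ln(1/\eps)-\gamma-O(\eps)\big)(\opt-c_{j_0})=\log\opt-\kappa-o(1).
\]

Now keep only the first $n$ items, with the same clocks. As $n\to\infty$, the position of each item increases to its position in the infinite order. By monotone convergence both costs converge, so the bound holds for some finite $n=n(\eps)$. Finally, on any class of OSA instances that is closed under relabeling, no online algorithm has a smaller competitive ratio than \fcfs{}~\cite[\S2]{KMY}. Applying this to the relabelings of our instance proves Part (ii).
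\end{proof}

\end{document}
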